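# Dispersive Shock Waves on a Weak Pedestal in a Saturable and Absorbing Fluid of Light

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the intensity pattern of the dispersive shock wave produced by a bright hump on a weak pedestal in a defocusing medium. Saturation and absorption are both kept to all orders, in one or two transverse dimensions. The positions and the contrast of the oscillations follow from the smooth expansion of the hump and from one family of rays. For a parabolic hump we give the positions of the maxima explicitly, to first order in both effects. We also prove that in one dimension the rays form a single wave train only in a lossless Kerr medium. Any saturation or absorption folds the train at its inner end, where a caustic replaces the solitonic edge.

---

Smooth nonlinear pulses steepen in shallow water, plasmas, cold gases and optical media alike, until hydrodynamics predicts an infinite gradient. If dispersion then takes over, the front becomes an expanding train of oscillations, called a dispersive shock wave (DSW). Following Gurevich and Pitaevskii [1], this train is treated as a modulated periodic wave obeying Whitham's equations [2,3]. These can be solved in detail when the wave equation is integrable. Otherwise one usually obtains only the edges of the shock, by El's fitting method [4] and its extension to smooth pulses [5].

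Optical DSWs have long been observed in defocusing media [6]. Bienaimé *et al.* [7] measured one in a rubidium vapor and compared it quantitatively with two theories. The solitonic edge was computed with saturation by the fitting method of Ref. [8]. The spacing of the maxima was taken from the integrable Kerr theory of Ref. [9], for a parabolic hump. Both theories are one-dimensional and lossless, and the remaining offset, attributed to absorption, was removed by taking the edge from a simulation. Whitham's equations with damping are known for the Kerr case [10], and the interior of a nonintegrable DSW has been described near the harmonic edge for step data [11]. To our knowledge, no theory gives the interior of a shock with both saturation and absorption. The fitting method also becomes singular for strong shocks [12,13]. For any nonzero saturation it has no solution once the intensity at the solitonic edge exceeds 25 times that of the pedestal (Sec. S4).

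In this Letter we treat this strong-shock regime, using the weakness of the pedestal in place of integrability. We build on the view of a DSW as an interference pattern [14] and on the Hamiltonian theory of wave packets in a mean flow [15,16]. The intensity pattern is obtained by a formal asymptotic expansion, as is usual in modulation theory. The theorem on the inner edge is a rigorous statement about the resulting rays.

We use the model of Ref. [7]. Intensities are measured in units of the peak value $I_m$ and transverse lengths in units of the hump width $w$. With $t=z\sqrt{n_2I_m/n_0}/w$, the field obeys

$$i\varepsilon\,\partial_t\psi=-\frac{\varepsilon^2}{2}\nabla^2\psi+f(|\psi|^2)\psi-i\varepsilon\gamma\psi,\qquad f(\rho)=\frac{\rho}{1+s\rho}.\tag{1}$$

Here $\varepsilon=1/(k_0w\sqrt{n_0n_2I_m})$ is small. The saturation $s=I_m/I_{\rm sat}$ and the absorption $\gamma=w/(\Lambda_{\rm abs}\sqrt{n_2I_m/n_0})$ are arbitrary. The input is

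$$\psi(\mathbf x,0)=\sqrt{\max\{\rho_h(\mathbf x),\delta^2\}},\qquad\delta\ll1,\tag{2}$$

where the hump $\rho_h$ vanishes linearly at its foot and is zero outside. The parabola $\rho_h=1-x^2$ gives the profile of Refs. [8,9].

At leading order the hump expands into vacuum. Its intensity $\rho$, phase $S/\varepsilon$ and velocity $\mathbf u=\nabla S$ obey

$$\partial_t\rho+\nabla\cdot(\rho\mathbf u)=-2\gamma\rho,\qquad \partial_tS+\tfrac12u^2+f(\rho)=0,\tag{3}$$

and its sound velocity is $c=\sqrt\rho/(1+s\rho)$. We consider distances over which this flow stays smooth and its front moves outward.

The front overruns the pedestal, whose light then propagates inside the hump as a Bogoliubov wave. The rays of this wave are generated by

$$H=\mathbf u\cdot\mathbf k-kW,\qquad W=\sqrt{c^2+k^2/4},\tag{4}$$

$$\dot{\mathbf x}=\partial_{\mathbf k}H,\qquad\dot{\mathbf k}=-\nabla H,\qquad\dot\theta=-\frac{k^3}{4W}.\tag{5}$$

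One ray starts from each point $\mathbf x_0$ of the pedestal, at the time $t_0$ when the front reaches it, with $\mathbf k=\mathbf u$ and $\theta=S$. Our main result, derived in Sec. S1, is

$$\boxed{\;|\psi|^2\simeq\rho+\delta\,e^{-\gamma t}\sum_{\rm rays}\sqrt{\frac{2\rho k}{W|J|}}\;\cos\Big(\frac{\theta}{\varepsilon}+\frac{\pi\nu}{2}\Big).\;}\tag{6}$$

The sum runs over the rays that reach $\mathbf x$ at time $t$. The Jacobian is $J=\det(\partial\mathbf x/\partial\mathbf x_0)$, and $\nu$ counts the caustics a ray has touched. Where a single ray with $\nu=0$ arrives, the $n$th maximum lies at

$$\theta(\mathbf x_n,t)=2\pi\varepsilon n.\tag{7}$$

This condition contains no adjustable phase and does not need the position of an edge.

Equation (6) holds away from the front, the caustics and the limiting rays with $k\to0$. It gives the absolute phase for $\varepsilon\ll\delta\ll\varepsilon^{1/2}$, up to logarithms. For larger $\delta\ll1$ it still gives the local period $2\pi\varepsilon/k$ and the contrast. For $s=\gamma=0$ it reproduces the $\delta\to0$ limit of the integrable Whitham solution (Sec. S2).

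For the one-dimensional parabola, Eq. (7) can be made explicit. Define $B(t)$ and $\chi_n$ by

$$2t=\sqrt{B(B-1)}+\operatorname{arccosh}\sqrt B,\qquad\sinh\chi_n\cosh\chi_n-\chi_n=2\pi\varepsilon n.\tag{8}$$

At fixed $t$ and $\chi_n$, with $1<\cosh\chi_n<\sqrt B$, we find

$$x_n=\sqrt B\cosh\chi_n+\gamma A(\chi_n)+s\,C(\chi_n)+O(\gamma^2+s^2).\tag{9}$$

The absorption term is elementary:

$$A(\chi)=\sqrt B\cosh\chi\left[2t-(1+2t^2)\frac{\dot B}{2B}\right]-\sqrt{B(B-1)}\left[1+\tfrac12\sqrt{B-1}\,\sinh\chi\right].\tag{10}$$

The saturation term $C$ is given by quadratures in Eq. (S8).

We now turn to the inner edge, in one dimension. Let $X(t)$ be the right front, with $X(0)=1$, and let $x(t;t_0)$ be the rays it launches. As $t_0\to0$ they tend to the *sonic line* $x_*(t)$, the characteristic $\dot x=u-c$ that enters the hump from its foot at $t=0$. In a lossless Kerr medium this line is the $\delta\to0$ limit of the solitonic edge. Section S2 gives it in closed form for the parabola, to first order in $s$ and $\gamma$. The oscillations extend inward as far as

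$$x_c(t)=\inf_{0<t_0\le t}x(t;t_0).$$

**Theorem.** *Let $\rho_h$ be analytic on its closed support and positive inside it, with slope $-a<0$ at $x=1$. Consider any $t>0$ up to which the flow is smooth and neither the rays nor the sonic line have reached the opposite foot.*

*(i) If $s=\gamma=0$, exactly one ray passes through each point of $(x_*,X)$, and none reaches $x_*$.*

*(ii) If $s>0$ or $\gamma>0$, then $x_c<x_*$. The point $x_c$ is a caustic with $k\ne0$, and each point of $(x_c,x_*)$ is reached by at least two rays with different wave numbers. As $t\to0$,*

$$x_*-x_c=[1+O(t)]\times\begin{cases}\tfrac14\,a\gamma^2t^4,&\gamma>0,\\[3pt]\tfrac1{12}\,a^9s^4t^{10},&\gamma=0.\end{cases}\tag{11}$$

The proof is in Sec. S3. In a lossless Kerr medium, $\lambda=u/2-W$ is conserved along rays [16]. It vanishes on all our rays and on the sonic line, which prevents any crossing. With saturation or absorption $\lambda$ grows, and it initially grows faster on the sonic line. The earliest rays then overtake that line.

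For a sufficiently weak pedestal the inner part of the shock therefore contains two superposed waves, which single-phase modulation theory cannot describe. Caustics also organize the undular bores of Ref. [19]. The present one exists only because of saturation or loss.

Equations (6) and (7) thus bring absorption, saturation inside the shock and the second transverse dimension into one description. They require a weak pedestal and a hump with a sharp foot, and they do not give the depth of the dark soliton that persists at finite $\delta$. The experiment of Ref. [7] used a Gaussian hump, with $\delta\simeq0.18$ and, for $I_m\simeq I_{\rm sat}$, $\varepsilon\simeq0.06$. This is at the margin of our range, and we have made no comparison with its data or with simulations. The fold should become visible when it is wider than both the diffraction scale and the nonlinear strip around $x_*$. A parabolic beam with a weaker pedestal and stronger absorption would be a natural test.

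---

# Supplemental Material

## S1. Derivation of the intensity pattern

Inside the hump write $\psi=e^{iS/\varepsilon}(\sqrt\rho+\phi)$. By Eq. (3), the terms of Eq. (1) without $\phi$ cancel up to $O(\varepsilon^2)$, and the remainder only adds smooth $O(\varepsilon^2)$ corrections to $\rho$ and $S$. Since $\rho f'=c^2$, the linear terms give

$$i\varepsilon\mathcal D\phi=-\tfrac{\varepsilon^2}{2}\nabla^2\phi+c^2(\phi+\bar\phi),\qquad\mathcal D=\partial_t+\mathbf u\cdot\nabla+\tfrac12\nabla\cdot\mathbf u+\gamma.$$

This is solved by $\phi=U+\bar V$ if

$$i\varepsilon\mathcal DU=-\tfrac{\varepsilon^2}{2}\nabla^2U+c^2(U+V),\qquad-i\varepsilon\mathcal DV=-\tfrac{\varepsilon^2}{2}\nabla^2V+c^2(U+V).\tag{S1}$$

*Phase.* Put $(U,V)=(U_0,V_0)e^{-i\theta/\varepsilon}$, $\mathbf k=\nabla\theta$ and $\Omega=\partial_t\theta+\mathbf u\cdot\mathbf k$. At leading order, the sum and the difference of Eqs. (S1) are

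$$\Omega(U_0-V_0)=2W^2(U_0+V_0),\qquad\Omega(U_0+V_0)=\tfrac12k^2(U_0-V_0).\tag{S2}$$

Hence $\Omega=\pm kW$.

Outside the hump $\psi=\delta e^{-\gamma t}$. At the front, where $c=0$, we therefore have $\theta=S$, $\mathbf k=\mathbf u$, $U_0=\delta e^{-\gamma t}$ and $V_0=0$. This selects $\Omega=+kW$, that is, $\partial_t\theta+H=0$. The characteristics of this equation are Eqs. (5), with $\dot\theta=\mathbf k\cdot\dot{\mathbf x}-H$. The ray velocity vanishes at entry, so $J=1$ there.

*Amplitude.* Let $N=|U|^2-|V|^2$. Equations (S1) imply the exact balance

$$\partial_tN+\nabla\cdot\big[\mathbf uN+\varepsilon\operatorname{Im}(\bar U\nabla U+\bar V\nabla V)\big]=-2\gamma N.$$

From Eq. (S2),

$$|U_0+V_0|^2=\frac{Nk}{2W},\qquad k\,(|U_0|^2+|V_0|^2)=N\Big(W+\frac{k^2}{4W}\Big).$$

The flux is therefore $N\partial_{\mathbf k}H$, and $N=\delta^2e^{-2\gamma t}/|J|$.

The system (S2) is real, and the terms of order $\varepsilon$ in Eq. (S1) are $i$ times a real operator acting on $(U_0,V_0)$. The transport equation is thus real and adds no phase between caustics. Because $kW$ is convex in $\mathbf k$, each caustic contributes the usual factor $e^{-i\pi/2}$ [20]. Inserting these results in $|\psi|^2\simeq\rho+2\sqrt\rho\operatorname{Re}(U+V)$ gives Eq. (6).

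*Neglected terms.* Scaling estimates fix the range of validity.

1. Equation (3) fails in a layer of width $\varepsilon^{2/3}$ at the front [21], where the potential is $O(\varepsilon^{2/3})$. The pedestal crosses this layer at a relative velocity of order one. The resulting phase error is $O(\varepsilon^{4/3}/\varepsilon)=O(\varepsilon^{1/3})$, and reflection is negligible.
2. The square-root corner of $\sqrt{\rho_h}$ has Fourier amplitude $O(\varepsilon^{3/2})$ at wave numbers of order $1/\varepsilon$. After spreading it gives ripples of amplitude $O(\varepsilon)$.
3. The slope of $\rho$ displaces the maxima by $O(\varepsilon^2/\delta)$.
4. Terms quadratic in $\phi$ change the mean flow and $\theta$ by $O(\delta^2)$, up to a logarithm from the vicinity of the sonic line.

Items 2 and 3 require $\delta\gg\varepsilon$. Item 4 leaves the absolute phase intact if $\delta^2\ll\varepsilon$, and the local period intact if $\delta\ll1$.

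## S2. The parabolic hump

*Lossless Kerr medium.* For $\rho_h=1-x^2$ and $s=\gamma=0$, the flow is [17]

$$\rho=\frac{1-x^2/B^2}{B},\qquad S=S_0(x,t)=\frac{\dot Bx^2}{2B}-\int_0^t\frac{dt'}{B},\qquad\ddot B=\frac2{B^2},$$

with $B(0)=1$ and $\dot B(0)=0$. Thus $\dot B=2\tau$, where $\tau=\sqrt{1-1/B}$. This gives the first of Eqs. (8), and $\dot\tau=B^{-2}$.

Along the rays $W=u/2$, by Eq. (S11) below. Hence $\dot x=2c^2/u$, or $d(x^2)/dB=(B-x^2/B)/(B-1)$. The ray that enters at $x_0=1+q$ is

$$x^2=B\Big(1+\frac{q^2}{B-1}\Big),\qquad k=\sqrt{u^2-4c^2}=\frac{2q}{\sqrt{B(B-1)}},\qquad J=\frac ku.\tag{S3}$$

Set $x=\sqrt B\cosh\chi$, so that $q=\sqrt{B-1}\sinh\chi$. The sonic line is $x_*=\sqrt B$, where $\theta=0$. Integrating $k$ from this point gives

$$\theta_0=\sinh\chi\cosh\chi-\chi.\tag{S4}$$

Equation (6) reduces to $\rho+2\delta c\cos(\theta_0/\varepsilon)$.

For comparison, the Kerr cnoidal wave with Riemann invariants $\lambda_1\le\dots\le\lambda_4$ has peak-to-peak amplitude $(\lambda_2-\lambda_1)(\lambda_4-\lambda_3)$ and wave number $\pi\sqrt{(\lambda_4-\lambda_2)(\lambda_3-\lambda_1)}/(\varepsilon K)$, where $K$ is the complete elliptic integral [9]. In the shock $\lambda_2=-\lambda_1=\delta$. As $\delta\to0$ one has $\lambda_{3,4}\to u/2\mp c$ and $K\to\pi/2$. The amplitude becomes $4\delta c$ and the wave number $\sqrt{u^2-4c^2}/\varepsilon$, in agreement with Eq. (6).

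*Absorption.* Take $s=0$ and $\ell=1+2\gamma t$, and apply the lens transformation [18]

$$\psi=e^{-\gamma t}\ell^{-1/2}e^{i\gamma x^2/(\varepsilon\ell)}\,\psi'(x',t'),\qquad x'=x/\ell,\quad t'=t/\ell.$$

Then $\psi'$ obeys the lossless Kerr equation with coupling $\ell e^{-2\gamma t}=1+O(\gamma^2)$ and initial phase $-\gamma x'^2/\varepsilon$. The relative phase $\theta$ is unchanged.

Since $S_0(x',-\gamma)=-\gamma x'^2+\gamma+O(\gamma^2)$, the transformed hump is the lossless one delayed by $\gamma$, with $S'=S_0(x',t'-\gamma)-\gamma$. The pedestal keeps its phase $-\gamma x'^2/\varepsilon$ to first order. The value of $\theta$ on the front therefore changes by $\gamma(x_0^2-1)$.

A small change in the boundary data of a Hamilton–Jacobi equation is carried unchanged along the unperturbed rays, so

$$\theta=\theta_0(x',t'-\gamma)+\gamma q(2+q)+O(\gamma^2).$$

By Eq. (S3), the last term moves a maximum by $-\gamma\sqrt{B(B-1)}\,(1+q/2)$. Expanding $x=\ell x'$ and $t'-\gamma\simeq t-\gamma(1+2t^2)$ gives Eq. (10).

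In the primed frame the sonic line is the locus $u/2-c=-\gamma$. There $\partial_x(u/2-c)=1/\sqrt{B(B-1)}$ at leading order, so the total displacement of $x_*$ is $\gamma A(0)$.

*Saturation.* Take $\gamma=0$. Label fluid elements by their initial position $y$, and write $x=By+s\zeta(y,t)$. Then $\rho=(1-y^2)/x_y$ and $x_{tt}=-\partial_yf/x_y$. At first order,

$$B^3\zeta_{tt}=(1-y^2)\zeta_{yy}-4y\zeta_y-4y(1-y^2).\tag{S5}$$

A static solution is $-\frac23(y-y^3/3)$. The functions $y$ and $y^3-3y/7$ are eigenfunctions of the operator on the right, with eigenvalues $-\kappa=-4$ and $-18$.

Their amplitudes obey $B^3\ddot Z=-\kappa Z$. In the variable $\tau$ this reads $[(1-\tau^2)Z]''+(\kappa+2)Z=0$, which is the differentiated Legendre equation of degree $l=2$ or $4$. Its even solution is $Z_l=Q_l'(\tau)/Q_l'(0)$, with $Q_l$ the Legendre function of the second kind. The conditions $\zeta=\zeta_t=0$ at $t=0$ give

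$$\zeta=-\tfrac23\big(y-\tfrac13y^3\big)+\tfrac47\,yZ_2-\tfrac29\big(y^3-\tfrac37y\big)Z_4.\tag{S6}$$

At fixed $y$ the phase obeys $\partial_t\theta=kW$, with $k=\theta_y/x_y$. On the front, $\theta=\frac12\int_0^t\dot X^2dt'$.

Let $\eta=\zeta_y/B$. At fixed $y$ and $\theta_y$, saturation changes $k$ by $-s\eta k$ and $c^2$ by $-s\rho(\eta+2\rho)$. Using $W=u/2$, it changes $kW$ by $-s(k/u)[2\rho^2+(u^2-\rho)\eta]$. Hence $\theta=\theta_0(By,t)+s\theta_1$, with

$$\theta_1=\int_0^{t_0}\dot B\,\zeta_t(1,t')\,dt'-\int_{t_0}^t\frac ku\Big[2\rho^2+(u^2-\rho)\frac{\zeta_y}{B}\Big]dt'.\tag{S7}$$

The second integral is taken along the unperturbed ray (S3), and $B(t_0)=1+q$. The displacement of a maximum is $sC$, where

$$C(\chi)=\zeta\big(B^{-1/2}\cosh\chi,\,t\big)-\theta_1/k.\tag{S8}$$

First-order corrections add, which yields Eq. (9).

On the sonic line, conservation of the Riemann invariant gives $u=2s^{-1/2}\arctan\sqrt{s\rho}$. Expanding this relation and adding the absorption term gives

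$$x_*=\sqrt B+\gamma A(0)+s\Big[\zeta-\frac{B\tau}{2}\Big(\zeta_t+\frac{c\,\zeta_y}{B}+\frac23c^3\Big)\Big]+O(\gamma^2+s^2).\tag{S9}$$

The bracket is evaluated at $y=B^{-1/2}$ and $c=\tau/\sqrt B$. At short distance the two corrections are $-\gamma t^3/6$ and $-st^4$.

## S3. The inner edge of the shock

In Lagrangian form the flow obeys

$$x_{tt}=-x_y^{-1}\,\partial_yf\big(e^{-2\gamma t}\rho_h(y)/x_y\big).$$

By the Cauchy–Kovalevskaya theorem it is analytic for small $t$, up to and across the foot. The front has acceleration $\ddot X=ae^{-2\gamma t}/x_y^2>0$.

Put $m=c^2$ and $\mu=d\ln m/d\ln\rho=(1-s\rho)/(1+s\rho)$. Then $m_x=\mu f_x$ and $(1-\mu)/2=s(1+s\rho)m$. With $G=2W-m/W$, Eqs. (3) and (5) give along a ray

$$\dot x=u-G,\qquad\dot k=-k\Big(u_x-\frac{m_x}{2W}\Big),$$

$$\dot u=-f_x-Gu_x,\qquad\dot m=-\mu m(u_x+2\gamma)-Gm_x.$$

Using $2W\dot W=\dot m+k\dot k/2$, we obtain

$$\dot W=-\frac{m_x}2-Wu_x+\frac mW\Big[\Big(1-\frac\mu2\Big)u_x-\gamma\mu\Big].\tag{S10}$$

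For $\lambda=u/2-W$ it follows that

$$\dot\lambda=\gamma\mu\Big(W-\frac{k^2}{4W}\Big)-s(1+s\rho)\,m\Big(f_x+\frac{mu_x}{W}\Big).\tag{S11}$$

Every ray starts with $\lambda=0$. The sonic line is the solution with $k=0$ and $W=c$ that starts from $c=0$ at $t=0$. Quantities on it carry a star.

*Step 1: rays near the foot.* Near $(x,t)=(1,0)$ we use $(m,t)$ as coordinates. There $m_x$ and $f_x$ equal $-a+O(t+m)$, while $u$, $u_x$ and their $m$-derivatives are $O(t)$. All estimates below are uniform for $0<t_0\le t\le t_1$, with $t_1$ small.

Since $m\le W^2$, Eq. (S10) gives $\dot W=a/2+O(t+W)$. It also shows that $d\ln(kW)/dt$ is bounded, because the terms in $m_x$ cancel. At entry, $k=2W=at_0[1+O(t_0)]$. Therefore

$$W=\frac{at}2[1+O(t)],\qquad c_*=\frac{at}2[1+O(t)],\qquad k=\frac{at_0^2}{t}[1+O(t)].\tag{S12}$$

*Step 2: comparison with the sonic line.* Let $D=\lambda-\lambda_*$, $\Delta=W-c_*$ and $M=m-m_*$. By definition,

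$$M=(W+c_*)\Delta-k^2/4,\qquad D=-\Delta+O(t)M.$$

Hence $\Delta=O(|D|+tk^2)$ and

$$M=-atD\,[1+O(t)]-\tfrac14k^2[1+O(t)].\tag{S13}$$

Now subtract Eq. (S11) on the sonic line from Eq. (S11) on the ray. There are three contributions:

- The absorption term gives $-\gamma k^2[1+O(t)]/(4W)+\gamma\,O(|\Delta|+t|M|)$.
- The term in $f_x$ gives $saM[1+O(t)]$.
- The term in $u_x$ gives $s\,O(t^2|M|+t^3|\Delta|)$.

With Eqs. (S12) and (S13), their sum is

$$\dot D=-\Big(\frac{\gamma at_0^4}{2t^3}+\frac{sa^3t_0^4}{4t^2}\Big)[1+O(t)]+O(|D|).$$

On the sonic line $\dot\lambda_*=(\gamma at/2+sa^3t^2/4)[1+O(t)]$, so

$$D(t_0)=-\Big(\frac{\gamma at_0^2}{4}+\frac{sa^3t_0^3}{12}\Big)[1+O(t_0)].$$

The initial value and the source have the same sign, and the integrating factor is $1+O(t)$. Thus

$$D=-\Big[\frac{\gamma at_0^2}4\Big(2-\frac{t_0^2}{t^2}\Big)+\frac{sa^3t_0^3}{12}\Big(4-\frac{3t_0}t\Big)\Big][1+O(t)].$$

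Finally, $x-x_*=-(M/a)[1+O(t)]$. Using Eq. (S13), and absorbing the $t_0^4$ terms of $D$ in the first error term, we find

$$x(t;t_0)-x_*(t)=\frac{at_0^4}{4t^2}[1+O(t)]-t\Big(\frac{\gamma at_0^2}2+\frac{sa^3t_0^3}3\Big)[1+O(t)].\tag{S14}$$

*Step 3: the width of the fold.* For $\gamma>0$, the right side of Eq. (S14) is negative only if $t_0^2=O(t^3)$, and there the saturation term is negligible. Its minimum is reached for $t_0^2\simeq\gamma t^3$. For $\gamma=0$ and $s>0$, it is reached for $t_0\simeq sa^2t^3$. The two minimum values give Eq. (11).

*Step 4: later times.* After entry a ray moves inward relative to the fluid, so $c>0$ along it. The equation for $k$ then keeps $k$ finite and positive.

By Eqs. (S12) and (S14), $(x,k)\to(x_*,0)$ as $t_0\to0$ at any small fixed time. Continuous dependence on initial data extends this limit to all admissible $t$. At the other end, $x(t;t)=X>x_*$. Two rays with the same $x$ and $k$ at the same time coincide.

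In case (i), Eq. (S11) gives $\lambda=\lambda_*=0$. Then $k=\sqrt{u^2-4c^2}$ is fixed by the position, so rays cannot meet. This expression vanishes at $x_*$, so no ray reaches that line. By continuity in $t_0$, the rays cover $(x_*,X)$.

In case (ii), Eq. (S14) shows that at arbitrarily small times some ray lies to the left of $x_*$. It cannot cross back, because

$$G-c=\frac{(W-c)(2W+c)}{W}>0\qquad\text{for }k>0.$$

Thus $x_c<x_*$ at every admissible time. The infimum is attained at some $t_0\in(0,t)$, where $\partial x/\partial t_0=0$ and $k>0$. This is a caustic. By the intermediate value theorem, each point of $(x_c,x_*)$ is reached by one ray launched before this $t_0$ and by one launched after it. These rays are distinct, so their wave numbers differ. ∎

## S4. Range of the fitting method

In the fitting method [8,12] the solitonic edge moves with velocity $u+c\alpha(\rho)$, where $\rho$ is the intensity at that edge and

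$$\frac{d\alpha}{d\ln\rho}=-\frac{1+\alpha}2\left[1+\frac{2s\rho}{1+s\rho}\,\frac{1-2\alpha}{1+2\alpha}\right],\qquad\alpha(\delta^2)=1.$$

The bracket is at least $(3-2\alpha)/(1+2\alpha)$ for $\frac12\le\alpha\le1$, and at least $1$ for $-\frac12<\alpha\le\frac12$. Hence $\alpha$ reaches $-\frac12$ at an intensity $\rho_c$ satisfying

$$\ln\frac{\rho_c}{\delta^2}\le\int_{1/2}^1\frac{2(1+2\alpha)\,d\alpha}{(1+\alpha)(3-2\alpha)}+\int_{-1/2}^{1/2}\frac{2\,d\alpha}{1+\alpha}=\tfrac85\ln2-\tfrac25\ln\tfrac43+2\ln3<\ln25.$$

For $s>0$ one has $(1+2\alpha)^2\propto\rho_c-\rho$ near this point, so the solution cannot be continued beyond $\rho_c$. In the limit studied here the intensity at $x_*$ stays finite as $\delta\to0$. The fitting method is therefore unavailable in this limit for every saturable medium.
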